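\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\AF}{\mathfrak A}
\newcommand{\Linf}{\mathscr L_\infty}
\newcommand{\Llam}{\mathscr L_{\infty,\lambda}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\up}{up}
\renewcommand{\le}{\leqslant}
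\renewcommand{\ge}{\geqslant}

\title{Baire classes, affine classes, and upcrossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs of ordinals that occur as the Baire class and the affine class of a strongly affine function on a compact convex set. In particular, a function of the second Baire class can have any countable affine class $\alpha\ge 2$. All possible pairs are realised in the bidual of a single separable $\Linf$-space.
\end{abstract}

\maketitle

\section{Introduction}

A bounded Borel function on a compact convex set~$X$ is \emph{strongly affine} if its integral against any Radon probability measure equals its value at the barycentre of that measure. The following theorem is basic in Choquet theory.

\begin{theorem}[Choquet, Mokobodzki; see {\cite[Corollary~4.22, Theorem~4.24]{LMNS}}] \label{thm:Mokobodzki}
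An affine function of the first Baire class on a compact convex set is strongly affine, and is the pointwise limit of a sequence of continuous affine functions.
\end{theorem}

To compare the two kinds of approximation at higher levels, let $\CC_0(X)$ be the space of continuous real functions on~$X$, and $\AF_0(X)$ the space of continuous affine ones. For $0<\alpha<\w_1$, let $\CC_\alpha(X)$ consist of the pointwise limits of sequences from $\bigcup_{\gamma<\alpha}\CC_\gamma(X)$, and define $\AF_\alpha(X)$ in the same way. The \emph{Baire class} of~$f$ is the least~$\beta$ with $f\in\CC_\beta(X)$. The \emph{affine class} of~$f$ is the least~$\alpha$ with $f\in\AF_\alpha(X)$, and is~$\infty$ if there is none. Pointwise convergent sequences of bounded affine functions are uniformly bounded, so all functions in $\AF_\alpha(X)$ are strongly affine.

We apply these terms to an element of the bidual of a real Banach space~$E$ by restricting it to the ball $(B_{E^*},w^*)$. The elements of affine class at most~$\alpha$ then form the \emph{intrinsic Baire class} $E_\alpha$ of Argyros, Godefroy and Rosenthal~\cite{AGR}. Thus $E_0=E$, and $E_\alpha$ consists of the weak$^*$ limits of sequences from $\bigcup_{\gamma<\alpha}E_\gamma$.

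The affine class is never smaller than the Baire class. Two results describe how much larger it can be.

\begin{theorem}[Capon, \cite{Capon}] \label{thm:Capon}
On a Choquet simplex, a strongly affine function of Baire class~$\beta$ has affine class at most $1+\beta$.
\end{theorem}

\begin{theorem}[Talagrand, \cite{Talagrand}] \label{thm:Talagrand}
There is a separable Banach space whose bidual contains a strongly affine element of Baire class~$2$ and affine class~$\infty$.
\end{theorem}

Capon's bound also holds for $L_1$-preduals \cite{LudvikSpurny}, and for spaces isomorphic to their complemented subspaces \cite{KalendaSpurny}. Spurn\'y \cite{Spurny} constructed a simplex on which the shift by one does occur; see also Spurn\'y and Zelen\'y \cite{SpurnyZeleny}. Recent work of Pelczar-Barwacz, Silber and Wawrzycki \cite{PSW} treats a different aspect of the intrinsic hierarchy, the stage at which it stops.

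These results leave open what lies between a shift by one and Talagrand's example. If a function of Baire class~$\beta$ can be reached by iterated affine limits, does~$\beta$ bound the number of iterations needed? We have not seen this printed as a numbered problem, but to our knowledge it was not even known whether a function of Baire class~$2$ can have affine class~$4$. We show that there is no bound.

\begin{theorem} \label{thm:main}
There is a separable Banach space~$E$ such that, whenever $2\le\beta\le\alpha<\w_1$, some element of $E^{**}$ has Baire class~$\beta$ and affine class~$\alpha$. This element can be chosen at distance at least $1/2$ from $E_\gamma$ for every $\gamma<\alpha$.
\end{theorem}

With Theorems~\ref{thm:Mokobodzki} and~\ref{thm:Talagrand}, this gives a complete list of the possibilities.

\begin{corollary} \label{cor:pairs}
Let $\beta<\w_1$ and $\alpha\in\w_1\cup\{\infty\}$. The following are equivalent:
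\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some strongly affine function on a compact convex set has Baire class~$\beta$ and affine class~$\alpha$.
\item Either $\beta=\alpha\le 1$, or $2\le\beta\le\alpha$.
\end{enumerate}
\end{corollary}

The $L_1$-preduals are the spaces that are $\Llam$-spaces for every $\lambda>1$. For any one value of~$\lambda$, nothing remains of Capon's bound.

\begin{theorem} \label{thm:Linfty}
For every $\lambda>1$ there is a separable $\Llam$-space~$Z$ such that each pair $(\beta,\alpha)$ in Corollary~\ref{cor:pairs} is realised by a strongly affine element of~$Z^{**}$.
\end{theorem}

The space~$E$ consists of functions of two variables. In the second variable, its norm is a variant of the quadratic variation norm of the James function space of Lindenstrauss and Stegall~\cite{LS}. The element of Baire class~$2$ is the characteristic function of a $G_\delta$ set which is the graph of a complicated Borel map~$g$. Functions that approximate it within~$E$ can oscillate only boundedly often in the second variable, so they have to come close to locating the values of~$g$. We use Baire category to show that this takes many limits.

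For the category argument we use the labelled well-founded trees and the untagging lemma of Greenberg, Lecomte, Turetsky and Zelen\'y \cite[Section~2]{GLTZ}. The method goes back to Steel~\cite{Steel}, and its topological form is related to work of M\'atrai~\cite{Matrai}.

In Section~\ref{sec:space} we define~$E$. In Section~\ref{sec:untagging} we define the map~$g$ and prove the form of untagging that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class}, and Corollary~\ref{cor:pairs} and Theorem~\ref{thm:Linfty} in Section~\ref{sec:Linfty}. Section~\ref{sec:questions} contains two questions.

\section{A space of functions with few upcrossings} \label{sec:space}

\subsection{Norming sets}

A real function on a compact metrizable space has Baire class at most~$\beta$ if and only if it is $\bSigma^0_{\beta+1}$-measurable \cite[24.3, 24.10]{Kechris}. If it is bounded, the sequences that approximate it can be taken bounded, by truncation. We also use the following result.

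\begin{theorem}[Saint Raymond, \cite{SaintRaymond}; see also {\cite[Theorem~5.26]{LMNS}}] \label{thm:SR}
Let $r\colon Y\to X$ be a continuous surjection between compact metrizable spaces, let $f\colon X\to\RR$, and let $\beta<\w_1$. Then $f\in\CC_\beta(X)$ if and only if $f\circ r\in\CC_\beta(Y)$.
\end{theorem}

Let $K$ be compact and metrizable, and let $E$ be a closed subspace of $C(K)$. Put $E^{(0)}=E$, and let $E^{(\alpha)}$ consist of the pointwise limits on~$K$ of uniformly bounded sequences from $\bigcup_{\gamma<\alpha}E^{(\gamma)}$. These are linear spaces that increase with~$\alpha$. The next lemma is standard.

\begin{lemma} \label{lem:norming}
For $\varphi\in E^{(\alpha)}$ and $x^*\in E^*$, let $\hat\varphi(x^*)=\int\varphi\,d\mu$, where $\mu$ is any signed measure on~$K$ that extends~$x^*$. Then $\varphi\mapsto\hat\varphi$ is a well-defined linear isometry of $E^{(\alpha)}$ onto~$E_\alpha$, and $\varphi$ and~$\hat\varphi$ have the same Baire class.
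\end{lemma}

\begin{proof}
By induction and dominated convergence, every measure that annihilates~$E$ annihilates $E^{(\alpha)}$, so $\hat\varphi$ is well defined. The same induction gives $\hat\varphi\in E_\alpha$. The map is isometric by the Hahn--Banach theorem.

For $k\in K$ let $e(k)\in B_{E^*}$ be evaluation at~$k$. If $x^{**}\in E_\alpha$, then $\varphi=x^{**}\circ e$ belongs to $E^{(\alpha)}$ and $\hat\varphi=x^{**}$. This too follows by induction, as weak$^*$ convergent sequences are bounded.

Since $e$ is continuous, the Baire class of~$\varphi$ is at most that of~$\hat\varphi$. Conversely, if $\varphi$ has Baire class~$\beta$, then $\mu\mapsto\int\varphi\,d\mu$ has Baire class at most~$\beta$ on the unit ball of $C(K)^*$. This function is the composition of~$\hat\varphi$ with the restriction map onto~$B_{E^*}$, so Theorem~\ref{thm:SR} applies.
\end{proof}

From now on we identify $E^{(\alpha)}$ with~$E_\alpha$.

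\subsection{The space}

We order $2^\w$ lexicographically. The relation $\le$ is closed, and for each $s\in 2^{<\w}$, the cylinder $I_s=\{b\in2^\w : s\subset b\}$ is an interval. Let $P$ be another copy of Cantor space, which we think of as a space of parameters.

\begin{definition} \label{def:space}
Let $K_0=P\times 2^\w$, and for $N\ge1$ let
\[
K_N=\bigl\{(t,a_1,b_1,\dots,a_N,b_N)\in P\times(2^\w)^{2N} : a_1\le b_1\le\dots\le a_N\le b_N\bigr\}.
\]
Let $K$ be the one-point compactification of the disjoint sum of the compact spaces $K_N$, $N\ge 0$. For $u\colon P\times2^\w\to\RR$, define $Ju\colon K\to\RR$ to be~$u$ on~$K_0$, to be~$0$ at the point at infinity, and to be
\[
\frac1{\sqrt N}\sum_{i=1}^N\bigl(u(t,b_i)-u(t,a_i)\bigr)
\]
on $K_N$ for $N\ge1$.
\end{definition}

Write $u_t=u(t,\cdot)$. Along a nondecreasing sequence, the characteristic function of an interval goes up at most once and down at most once. Hence, for bounded~$h$:
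\begin{equation} \label{eq:interval}
\begin{gathered}
\text{if each $u_t$ is $h(t)$ times the characteristic function of an interval,}\\
\text{then $|Ju|\le\norm{h}_\infty/\sqrt N$ on $K_N$ for all $N\ge 1$.}
\end{gathered}
\end{equation}
We write $h\otimes v$ for the function $(t,b)\mapsto h(t)v(b)$. By~\eqref{eq:interval}, $J(h\otimes\chi_{I_s})$ is continuous on~$K$ whenever $h$ is continuous on~$P$.

\begin{definition}
We let $E$ be the closed linear span in $C(K)$ of the functions $J(h\otimes\chi_{I_s})$, for $h\in C(P)$ and $s\in2^{<\w}$.
\end{definition}

\begin{lemma} \label{lem:basic}
Let $\beta<\w_1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\varphi\in E_\beta$ equals $Ju$, where $u=\varphi\rest K_0$ has Baire class at most~$\beta$.
\item If $h\colon P\to\RR$ is bounded and has Baire class at most~$\beta$, then $J(h\otimes\chi_{I_s})\in E_\beta$ for every~$s$.
\item If $\beta\ge1$ and $u$ has Baire class at most~$\beta$, then so does~$Ju$.
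\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the identity $\varphi=J(\varphi\rest K_0)$ is preserved by linear combinations and by pointwise limits. Part (b) follows by induction from~\eqref{eq:interval}. For (c), the restriction of~$Ju$ to each~$K_N$ is $\bSigma^0_{\beta+1}$-measurable, and $K$ is the union of the clopen sets~$K_N$ and one further point.
\end{proof}

\subsection{Upcrossings}

Let $D\subset2^\w$ be the countable set of sequences that are eventually~$0$.

\begin{definition}
Let $c<c'$ be reals, and let $v\colon2^\w\to\RR$. A point $d\in D$ is \emph{low for~$v$} if $v(d)<c$, and \emph{high for~$v$} if $v(d)>c'$. An \emph{upcrossing sequence of length~$m$} is a sequence $a_1<b_1<\dots<a_m<b_m$ in~$D$, with each $a_i$ low and each $b_i$ high. We let $\up(v)=\up(v;c,c')$ be the supremum of the lengths of such sequences.
\end{definition}

If $u_t$ has an upcrossing sequence of length $m\ge1$, then $Ju$ takes a value greater than $\sqrt m\,(c'-c)$ on~$K_m$. Therefore
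\begin{equation} \label{eq:upcrossing}
\up(u_t;c,c')\le\left(\frac{\norm{Ju}_\infty}{c'-c}\right)^2\qquad\text{for all }t\in P.
\end{equation}

For $y\in2^\w$ and $k<\w$, let $y^{(k)}\in D$ be $y\rest k$ followed by zeros. The sequence $(y^{(k)})$ is nondecreasing and converges to~$y$. So if $Ju$ is bounded, then by~\eqref{eq:upcrossing} the limit
\[
u_t^-(y)=\lim_{k}u_t\bigl(y^{(k)}\bigr)
\]
exists for all $t$ and~$y$. Note that if $y(k)=1$, then
\begin{equation} \label{eq:cylinder}
I_{(y\rest k)\conc0}=\bigl\{b\in 2^\w : y^{(k)}\le b<y^{(k+1)}\bigr\}.
\end{equation}

\begin{lemma} \label{lem:insertion}
Let $l<r$ be points of~$D$ that are low for~$v$, and let $I=\{b : l\le b<r\}$. Suppose that $v$ has an upcrossing sequence of length~$m$ whose high points all lie outside~$I$, and that $I$ contains a high point. Then $\up(v)\ge m+1$.
\end{lemma}

\begin{proof}
Let $a_1<b_1<\dots<a_m<b_m$ be the given sequence, and let $d\in I$ be high; then $l<d<r$. Let $j$ be the number of indices~$i$ with $b_i<l$. If $j=m$, append $l,d$ to the sequence. If $j<m$, then $b_{j+1}>r$, because $b_{j+1}\notin I$ and $r$ is low. In this case replace $a_{j+1}$ by the three points $l,d,r$.
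\end{proof}

\section{Labellings and untagging} \label{sec:untagging}

Throughout this section and the next, $\alpha\ge2$ is a countable ordinal. The labellings, the topologies and the untagging lemma below are those of \cite[Section~2]{GLTZ}, with a forest in place of a single tree. We include the proofs.

\subsection{Labellings}

Fix a countable forest~$T$, in which every node has finitely many ancestors, and a rank function $\rk\colon T\to\alpha$, such that:
\begin{itemize}
\item For each $\beta<\alpha$ there are infinitely many roots of rank~$\beta$.
\item The nodes of rank~$0$ are the leaves.
\item A node of rank $\beta+1$ has infinitely many children, all of rank~$\beta$.
\item The children of a node of limit rank~$\beta$ form an infinite sequence whose ranks strictly increase to~$\beta$.
\end{itemize}
Thus a node of rank greater than~$\gamma$ has only finitely many children of rank less than~$\gamma$.

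We identify the set of nodes with~$\w$, so that $2^T=2^\w$. We identify~$P$ with the space of $\{0,1\}$-valued functions on the leaves.

\begin{definition}
A \emph{labelling} is a function $y\in2^T$ such that, for every non-leaf~$\sigma$, $y(\sigma)=0$ if and only if $y(\rho)=1$ for some child~$\rho$ of~$\sigma$. We let $\Omega$ be the set of labellings, and $\pi\colon\Omega\to P$ be restriction to the leaves.
\end{definition}

The set $\Omega$ is $G_\delta$ in~$2^\w$. By recursion on rank, $\pi$ is a bijection; let $g\colon P\to\Omega$ be its inverse. By induction on rank, the set $\{t : g(t)(\sigma)=0\}$ is clopen if $\sigma$ is a leaf, and is $\bSigma^0_{\rk(\sigma)}$ otherwise. So
\begin{equation} \label{eq:coordinates}
t\mapsto g(t)(\sigma)\quad\text{has Baire class at most }\rk(\sigma).
\end{equation}

For a finite partial function $p$ from $T$ to $\{0,1\}$, let $[p]=\{y\in\Omega : p\subset y\}$. For $1\le\beta\le\alpha$, let $\tau_\beta$ be the topology on~$\Omega$ generated by the sets~$[p]$ for which every node in $\dom p$ has rank less than~$\beta$. Then $\pi$ is a homeomorphism from $(\Omega,\tau_1)$ onto~$P$. The topology $\tau_\alpha$ is the one inherited from~$2^\w$, so it is Polish. \emph{The words ``meagre'' and ``comeagre'' always refer to~$\tau_\alpha$.}

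\begin{definition}
A \emph{condition} is a finite partial function $p$ from $T$ to $\{0,1\}$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every non-leaf with value~$0$ has a child with value~$1$; and
\item no node with value~$1$ has a child with value~$1$.
\end{enumerate}
\end{definition}

Given $y\in\Omega$ and a finite set $F\subset T$, we can enlarge~$F$ so that $y\rest F$ becomes a condition. For each non-leaf $\sigma\in F$ that has label~$0$ and no child in~$F$ with label~$1$, we add such a child. We call this \emph{adding witnesses}. It adds no roots, and each new node has smaller rank than some old one.

\begin{lemma} \label{lem:nonempty}
If $p$ is a condition, then $[p]\ne\emptyset$.
\end{lemma}

\begin{proof}
For each non-leaf $\sigma\notin\dom p$, choose a child~$\sigma^*$ such that neither $\sigma^*$ nor any of its children is in $\dom p$. Define $y\supset p$ from the roots down. A node outside $\dom p$ gets label~$1$ if it is $\sigma^*$ for some $\sigma\notin\dom p$ with $y(\sigma)=0$, and otherwise gets label~$0$.

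Every non-leaf with label~$0$ has a child with label~$1$, by~(i) or by construction. Suppose that $y(\sigma)=1$. The children of~$\sigma$ outside $\dom p$ get label~$0$. If $\sigma\in\dom p$, its other children have label~$0$ by~(ii); if $\sigma\notin\dom p$, it has no other children. So $y\in\Omega$.
\end{proof}

\begin{lemma} \label{lem:retagging} \
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\beta<\alpha$. For comeagre many $y\in\Omega$, infinitely many roots of rank~$\beta$ have label~$1$.
\item Let $y\in\Omega$, let $F\subset T$ be finite, and let $\sigma\notin F$ be a root of positive rank. Then there is some $z\in[y\rest F]$ with $z(\sigma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A condition remains a condition if we give the value~$1$ to the root of a tree that does not meet its domain. So for each~$m$, the open set of labellings in which at least~$m$ roots of rank~$\beta$ have label~$1$ is dense.

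(b) Add witnesses to~$F$; we still have $\sigma\notin F$. Choose a child~$\rho$ of~$\sigma$ such that neither $\rho$ nor any of its children is in~$F$. Extend $y\rest F$ by giving $\sigma$ the value~$0$ and $\rho$ the value~$1$. The result is a condition, and Lemma~\ref{lem:nonempty} applies.
\end{proof}

\subsection{The untagging lemma}

\begin{lemma} \label{lem:interior}
Let $1\le\gamma<\alpha$. If $Q\subseteq\Omega$ is $\tau_\gamma$-closed, then its $\tau_\alpha$-interior is $\tau_{\gamma+1}$-open.
\end{lemma}

\begin{proof}
Suppose that $y\in\Omega$, $F$ is finite, and $[y\rest F]\subseteq Q$. Enlarge $F$ in three steps: add witnesses; add all children of rank less than~$\gamma$ of nodes in~$F$ of rank greater than~$\gamma$; and add witnesses again. The last two steps add only nodes of rank less than~$\gamma$. So now $F$ is finite, $y\rest F$ is a condition, and
\begin{equation} \label{eq:complete}
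\text{if $\sigma\in F$ has a child $\rho$ with $\rk(\rho)<\gamma<\rk(\sigma)$, then $\rho\in F$.}
\end{equation}
Let $F_0=\{\sigma\in F : \rk(\sigma)\le\gamma\}$. It is enough to show that $[y\rest F_0]\subseteq Q$.

Let $z\in[y\rest F_0]$, and let $F'$ be a finite set of nodes of rank less than~$\gamma$. By adding witnesses, assume that $z\rest F'$ is a condition. Since $F\cap F'\subseteq F_0$, the union $p=(y\rest F)\cup(z\rest F')$ is a function, and it satisfies~(i).

Suppose that a node and one of its children both have value~$1$ in~$p$. They are not both in~$F$, where $p$ agrees with~$y$. They are not both in $F_0\cup F'$, where $p$ agrees with~$z$. So one is in $F\setminus F_0$ and has rank greater than~$\gamma$, and the other is in $F'\setminus F$ and has rank less than~$\gamma$. The first must be the parent, which contradicts~\eqref{eq:complete}.

Hence $p$ is a condition, and by Lemma~\ref{lem:nonempty}, $[z\rest F']$ meets $[y\rest F]\subseteq Q$. As $Q$ is $\tau_\gamma$-closed, $z\in Q$.
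\end{proof}

\begin{proposition} \label{prop:untagging}
Let $1\le\beta\le\alpha$, and let $A\subseteq P$ be $\bSigma^0_\beta$. Then $\pi^{-1}(A)$ differs from a $\tau_\beta$-open set by a meagre set.
\end{proposition}

\begin{proof}
We use induction on~$\beta$; for $\beta=1$ there is nothing to prove. For $\beta>1$, write $A=\bigcup_iA_i$, where $A_i$ is $\bPi^0_{\gamma_i}$ and $1\le\gamma_i<\beta$. By induction, $\pi^{-1}(A_i)$ differs by a meagre set from a $\tau_{\gamma_i}$-closed set~$Q_i$. Since $Q_i$ is $\tau_\alpha$-closed, it differs by a meagre set from its $\tau_\alpha$-interior. That interior is $\tau_\beta$-open by Lemma~\ref{lem:interior}.
\end{proof}

\section{The affine class of a graph} \label{sec:class}

Let $G\subset P\times2^\w$ be the graph of~$g$. Since $G=\{(\pi(y),y) : y\in\Omega\}$ is closed in $P\times\Omega$, it is $G_\delta$ in $P\times2^\w$. We show that $J\chi_G$ has Baire class~$2$ and affine class~$\alpha$.

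\subsection{The upper bounds}

\begin{proposition} \label{prop:upper}
The function $J\chi_G$ belongs to $E_\alpha$, and has Baire class at most~$2$.
\end{proposition}

\begin{proof}
The second statement follows from Lemma~\ref{lem:basic}(c). For the first, let $A_s=\{t\in P : g(t)\in I_s\}$, and for $n\ge 1$ let
\[
u_n=\sum_{s\in2^n}\chi_{A_s}\otimes\chi_{I_s}.
\]
Let $\beta_n<\alpha$ be the largest rank of the nodes $0,\dots,n-1$. By~\eqref{eq:coordinates} and Lemma~\ref{lem:basic}(b), $Ju_n\in E_{\beta_n}$. For each~$t$, the function $u_n(t,\cdot)$ is the characteristic function of the interval $I_{g(t)\rest n}$. So $\norm{Ju_n}_\infty\le1$ by~\eqref{eq:interval}, and $u_n\to\chi_G$ pointwise. Hence $Ju_n\to J\chi_G$ pointwise.
\end{proof}

\subsection{The lower bound}

For $y\in\Omega$ we write $u_y$ for $u_{\pi(y)}$. When $u=\chi_G$, the function $u_y$ has a jump at~$y$. We show that for functions in the lower classes, it generically does not.

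\begin{proposition} \label{prop:lower}
Let $\beta<\alpha$ and $Ju\in E_\beta$. Then $u_y^-(y)=u_y(y)$ for comeagre many $y\in\Omega$.
\end{proposition}

Here is the idea. Suppose that $u=\lim_n u_n$ has a jump. We choose $y$ and~$n$ so that $u_n(\pi(y),\cdot)$ has as many upcrossings as possible. By untagging, these upcrossings are guaranteed by finitely many labels of rank less than~$\beta$. We keep those labels, and change the label of one root of rank~$\beta$. This moves the labelling into an interval that previously contained no high point. Since $u_n$ must be large near the new labelling, it acquires one upcrossing too many.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use induction on~$\beta$. If $\beta=0$, then $u$ is continuous and the equality holds for all~$y$.

Let $1\le\beta<\alpha$. By Lemma~\ref{lem:basic}(a), $Ju$ is the pointwise limit of a uniformly bounded sequence $(Ju_n)$, with $Ju_n\in E_{\beta_n}$ and $\beta_n<\beta$. Write $u_{n,y}=u_n(\pi(y),\cdot)$. All the sets of labellings defined below are Borel, because $u$ and the $u_n$ are Borel and $D$ is countable.

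Suppose that the conclusion fails. After changing signs if necessary, there are rationals $c<c'$ such that
\[
u_y^-(y)<c<c'<u_y(y)
\]
for nonmeagre many~$y$. We use these $c$ and~$c'$ for low points, high points and upcrossings.

\smallskip
\noindent\emph{Fixing the number of upcrossings.}
By~\eqref{eq:upcrossing}, the integers $\up(u_{n,y})$ are bounded. Split the labellings according to the value of $\limsup_n\up(u_{n,y})$. We find $m,n_0<\w$ for which the set~$S$ of labellings~$y$ with the following properties is nonmeagre:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $u_y^-(y)<c$;
\item for all $n\ge n_0$, $u_{n,y}(y)>c'$ and $\up(u_{n,y})\le m$;
\item $\up(u_{n,y})=m$ for infinitely many~$n$.
\end{enumerate}
So $S$ is comeagre in some nonempty basic open set~$[p]$. Let $F=\dom p$.

For each~$n$ and each $d\in D$, the function $t\mapsto u_n(t,d)$ has Baire class at most~$\beta_n$, and so is $\bSigma^0_\beta$-measurable. By the induction hypothesis, Lemma~\ref{lem:retagging}(a) and Proposition~\ref{prop:untagging}, there is a comeagre set $W\subseteq\Omega$ such that $W\cap[p]\subseteq S$ and:
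\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $u_{n,y}^-(y)=u_{n,y}(y)$ for all $y\in W$ and all~$n$;
\item every $y\in W$ gives label~$1$ to infinitely many roots of rank~$\beta$;
\item for all $n$ and all $d\in D$, the sets $\{y\in W : u_{n,y}(d)<c\}$ and $\{y\in W : u_{n,y}(d)>c'\}$ are relatively $\tau_\beta$-open in~$W$.
\end{enumerate}

\smallskip
\noindent\emph{Finding an interval with no high point.}
Fix $y\in W\cap[p]$. By (S1) and (W2), there are roots $k_0<k_1<\dots<k_m$ of rank~$\beta$, all outside~$F$ and all given label~$1$ by~$y$, such that the points
\[
y^{(k_i)},\quad y^{(k_i+1)}\qquad(i\le m)
\]
are low for~$u_y$. By (S3) and pointwise convergence, we can fix $n\ge n_0$ such that these points are also low for $u_{n,y}$, and $\up(u_{n,y})=m$.

The $m+1$ intervals $\{b : y^{(k_i)}\le b<y^{(k_i+1)}\}$ are pairwise disjoint, and their left endpoints are low for $u_{n,y}$. If each of them contained a high point, $u_{n,y}$ would have an upcrossing sequence of length $m+1$. So for some $k\in\{k_0,\dots,k_m\}$, the interval
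\[
I=\bigl\{b : y^{(k)}\le b<y^{(k+1)}\bigr\}
\]
contains no point that is high for $u_{n,y}$. Fix an upcrossing sequence $a_1<b_1<\dots<a_m<b_m$ for $u_{n,y}$; it is empty if $m=0$. No $b_j$ lies in~$I$.

\smallskip
\noindent\emph{Changing one label.}
By (W3), there is a finite set~$F'$ of nodes of rank less than~$\beta$ such that, for every $z\in W\cap[y\rest F']$,
\begin{equation} \label{eq:kept}
\begin{gathered}
\text{$a_1,\dots,a_m,y^{(k)},y^{(k+1)}$ are low for $u_{n,z}$,}\\
\text{and $b_1,\dots,b_m$ are high for $u_{n,z}$.}
\end{gathered}
\end{equation}
The root~$k$ has rank $\beta\ge 1$, and does not belong to $F''=F\cup F'\cup\{0,\dots,k-1\}$. By Lemma~\ref{lem:retagging}(b), the $\tau_\alpha$-open set
\[
\{z\in[y\rest F''] : z(k)=0\}
\]
is nonempty. Choose $z$ in its intersection with~$W$. Then $z$ satisfies~\eqref{eq:kept}. Also $z\in W\cap[p]\subseteq S$.

By (W1) and (S2), $u_{n,z}^-(z)=u_{n,z}(z)>c'$. So $z^{(j)}$ is high for $u_{n,z}$ for some $j>k$. This point extends $(y\rest k)\conc0$, so it lies in~$I$ by~\eqref{eq:cylinder}. Now \eqref{eq:kept} and Lemma~\ref{lem:insertion} give $\up(u_{n,z})\ge m+1$. This contradicts (S2).
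\end{proof}

\subsection{Prescribing both classes}

The space $E$ does not depend on~$\alpha$; only the set~$G$ does.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2\le\beta\le\alpha$. If $\beta=2$, let $h=0$. If $\beta>2$, let $h$ be the characteristic function of a subset of~$P$ that is $\bSigma^0_\beta$ and not $\bPi^0_\beta$; then $h$ has Baire class exactly~$\beta$. Put
\[
w=\chi_G+h\otimes1,\qquad\varphi=Jw.
\]
By Proposition~\ref{prop:upper} and Lemma~\ref{lem:basic}, $\varphi$ belongs to~$E_\alpha$ and has Baire class at most~$\beta$.

Let $\gamma<\alpha$ and $Ju\in E_\gamma$. By Lemma~\ref{lem:retagging}(a) and Proposition~\ref{prop:lower}, there is a labelling~$y$ with infinitely many~$1$s such that $u_y^-(y)=u_y(y)$. We have $y^{(k)}\ne y$ for all~$k$, and $g(\pi(y))=y$. Hence $w_y(y)-w_y^-(y)=1$, and so
\[
1=(w-u)_y(y)-(w-u)_y^-(y)\le2\norm{w-u}_\infty\le2\norm{\varphi-Ju}_\infty .
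\]
Thus $\varphi$ is at distance at least $1/2$ from~$E_\gamma$, and its affine class is exactly~$\alpha$.

Since $\alpha\ge2$, Theorem~\ref{thm:Mokobodzki} shows that the Baire class of~$\varphi$ is at least~$2$. If $\beta>2$ and the Baire class of~$\varphi$ were less than~$\beta$, then the same would be true of $h\otimes1=(\varphi\rest K_0)-\chi_G$, and hence of~$h$. So the Baire class of~$\varphi$ is exactly~$\beta$. By Lemma~\ref{lem:norming}, $\hat\varphi\in E^{**}$ is as required.
\end{proof}

\section{All pairs in an \texorpdfstring{$\Linf$}{L-infinity}-space} \label{sec:Linfty}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Since $\AF_\alpha(X)\subseteq\CC_\alpha(X)$, Theorem~\ref{thm:Mokobodzki} gives (1)$\Rightarrow$(2).

For the converse, we realise all the pairs in one separable space. The pairs $(0,0)$ and $(1,1)$ are realised in $E^{**}$ by $J(h\otimes1)$, where $h$ is bounded and has Baire class $0$ or~$1$. The pairs with $2\le\beta\le\alpha<\w_1$ are realised in $E^{**}$ by Theorem~\ref{thm:main}.

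Let $Y$ be the space of Theorem~\ref{thm:Talagrand}, and let $V=E\oplus_1Y$. The dual ball of~$V$ is $B_{E^*}\times B_{Y^*}$. So the Baire class of $(x^{**},y^{**})\in V^{**}$ is the larger of the Baire classes of $x^{**}$ and $y^{**}$, and similarly for the affine class. If $x^{**}$ and $y^{**}$ are strongly affine, so is $(x^{**},y^{**})$. Taking $y^{**}=0$ gives all the pairs above. Taking $y^{**}$ to be Talagrand's element, and $x^{**}$ to realise $(\beta,\beta)$, gives $(\beta,\infty)$ for $\beta\ge2$.
\end{proof}

To pass to $\Linf$-spaces we use the following embedding theorem. Recall that a Banach space has the \emph{Schur property} if its weakly null sequences are norm null. In such a space, every weakly Cauchy sequence converges in norm.

\begin{theorem}[Bourgain, Pisier, \cite{BP}] \label{thm:BP}
Let $\lambda>1$. Every separable Banach space~$V$ embeds isometrically into a separable $\Llam$-space~$Z$ such that $Z/V$ has the Schur property.
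\end{theorem}

When $V$ is a closed subspace of~$Z$, we regard $V^{**}$ as a weak$^*$ closed subspace of~$Z^{**}$. The two weak$^*$ topologies agree on it, and $Z\cap V^{**}=V$.

\begin{lemma} \label{lem:Schur}
If $Z/V$ has the Schur property, then $Z_\alpha=Z+V_\alpha$ and $Z_\alpha\cap V^{**}=V_\alpha$ for all $\alpha<\w_1$.
\end{lemma}

\begin{proof}
The second equality follows from the first, and the inclusion $Z+V_\alpha\subseteq Z_\alpha$ is clear. We prove the other inclusion by induction; it is trivial for $\alpha=0$.

Let $z^{**}$ be the weak$^*$ limit of a sequence $(z_n+v_n^{**})$, with $z_n\in Z$, $v_n^{**}\in V_{\alpha_n}$ and $\alpha_n<\alpha$. Let $q\colon Z\to Z/V$ be the quotient map. Since $q^{**}$ vanishes on $V^{**}$, the sequence $(qz_n)$ is weakly Cauchy. So it converges in norm to $qz$, for some $z\in Z$. Choose $z_n'\in Z$ with $qz_n'=qz_n$ and $\norm{z_n'-z}\to0$. The elements $(z_n-z_n')+v_n^{**}$ belong to $V_{\alpha_n}$, and converge weak$^*$ to $z^{**}-z$. Hence $z^{**}-z\in V_\alpha$.
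\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Linfty}]
Apply Theorem~\ref{thm:BP} to the space $V$ from the proof of Corollary~\ref{cor:pairs}. The restriction map $r\colon B_{Z^*}\to B_{V^*}$ is a continuous affine surjection. An element $v^{**}\in V^{**}$, regarded as an element of $Z^{**}$, is the function $v^{**}\circ r$ on $B_{Z^*}$. This function is strongly affine if $v^{**}$ is. It has the same Baire class as $v^{**}$ by Theorem~\ref{thm:SR}, and the same affine class by Lemma~\ref{lem:Schur}.
\end{proof}

\section{Questions} \label{sec:questions}

In our space, the elements of Baire class~$2$ have unbounded affine classes. For Spurn\'y's simplex \cite{Spurny}, Theorem~\ref{thm:Capon} shows that the largest affine class of a strongly affine function of Baire class~$2$ is~$3$.

\begin{question}
Let $4\le\alpha<\w_1$. Is there a separable Banach space such that the largest affine class of a strongly affine element of Baire class~$2$ in its bidual is~$\alpha$?
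\end{question}

Our lower bound rests on the upcrossing estimate~\eqref{eq:upcrossing}, for which we know no counterpart in operator algebras.

\begin{question}
Is there a separable $C^*$-algebra~$A$ such that the bidual of its self-adjoint part contains elements of Baire class~$2$ and of arbitrarily large countable affine class?
\end{question}

\end{document}
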